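# Lower semicontinuity in SBD by averaging over balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Ebobisse's lower semicontinuity theorem for symmetric quasiconvex integrals on SBD. The main step is an explicit truncation: a smooth vector field is replaced at each point by its average over a ball whose radius is the distance to a good set. One integration by parts bounds the symmetric gradient of the new field, and nothing more is needed to test quasiconvexity. The proof uses no Korn or Poincaré inequality, no singular integral, no fine property of BD functions and no earlier semicontinuity theorem.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$ be open and let $\mathbb S$ be the space of symmetric $n\times n$ matrices with the Euclidean norm. Write $a\odot b=(a\otimes b+b\otimes a)/2$ and $t_+=\max(t,0)$.

A field $u\in L^1(\Omega;\mathbb R^n)$ belongs to $BD(\Omega)$ if $Eu=(Du+Du^T)/2$ is a finite measure. Its Lebesgue decomposition is
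$$Eu=\mathcal Eu\,\mathcal L^n+E^su .$$
The subspace $SBD(\Omega)$ consists of those $u$ for which $E^su$ equals the jump part $E^ju$. For Lipschitz fields we identify $Eu$ with $\mathcal Eu$.

A continuous function $g:\mathbb S\to\mathbb R$ is *symmetric quasiconvex* if
$$g(\xi)\,|A|\le\int_A g(\xi+E\psi)\,dx$$
for every $\xi\in\mathbb S$, every bounded open set $A$ and every $\psi\in W^{1,\infty}_0(A;\mathbb R^n)$. Weak* convergence of measures is tested against $C_c(\Omega)$.

**Theorem.** Let $1<p<\infty$ and let $f:\Omega\times\mathbb S\to[0,\infty)$ be a Carathéodory function. Assume that for a.e. $x$ the function $f(x,\cdot)$ is symmetric quasiconvex and there is $a(x)<\infty$ with
$$f(x,\xi)\le a(x)(1+|\xi|^p)\qquad\text{for all }\xi\in\mathbb S. \tag{1}$$
Let $u_h,u\in BD(\Omega)$ satisfy
$$u_h\to u\ \text{ in }L^1_{\rm loc},\qquad \sup_h\|\mathcal Eu_h\|_{L^p}<\infty,\qquad |E^su_h|\overset{*}{\rightharpoonup}\nu ,$$
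where $\nu$ is a Radon measure singular with respect to $\mathcal L^n$. Then
$$\int_\Omega f(x,\mathcal Eu)\,dx\le\liminf_{h\to\infty}\int_\Omega f(x,\mathcal Eu_h)\,dx. \tag{2}$$

This contains Ebobisse's theorem in full.

**Corollary** (Ebobisse [11, Theorem 1.2]). Let $p>1$ and let $f$ be a Carathéodory function, symmetric quasiconvex in $\xi$ for a.e. $x$, such that
$$C^{-1}|\xi|^p\le f(x,\xi)\le\phi(x)+C(1+|\xi|^p)$$
with $C>0$ and $\phi\in L^1(\Omega)$. If $u_h,u\in SBD(\Omega)$, $u_h\to u$ in $L^1$, and $|E^ju_h|$ converges weakly* to a measure singular with respect to $\mathcal L^n$, then (2) holds.

*Proof.* We may assume that the right side of (2) is finite, and pass to a subsequence of bounded energy that realizes it. The lower bound on $f$ then bounds $\mathcal Eu_h$ in $L^p$. Condition (1) holds with $a=|\phi|+C$, and $E^su_h=E^ju_h$. ∎

### Previous work

For full gradients, lower semicontinuity of quasiconvex Carathéodory integrals was proved by Acerbi and Fusco [1] in $W^{1,p}$ and by Ambrosio [2] in SBV. Kristensen [14] weakened Ambrosio's hypothesis on the jumps. Babadjian [4] gave a short proof of Ambrosio's theorem from a lemma that replaces SBV sequences by Sobolev sequences. Conti, Focardi and Iurlano [8] gave a more elementary proof of Kristensen's result for autonomous integrands, using maximal-function truncation and approximation by quasiconvex functions of linear growth. These results concern full gradients, which the hypotheses above do not control.

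For symmetric gradients, Chambolle and Crismale [7] proved a semicontinuity theorem in GSBD, using the Korn inequality of Cagnetti, Chambolle and Scardia [6]. They assume a bound on $\mathcal H^{n-1}(J_{u_h})$, which is a different hypothesis from the one considered here.

The only proof of the Corollary that I have found in the literature is the original one [11].

### What is new

The contribution is the proof. The extra generality of the Theorem is a by-product.

Symmetric quasiconvexity requires a Lipschitz test field, but its Lipschitz constant never enters the inequality. So only the *symmetric* gradient of a truncation has to be estimated. Lemma 1 achieves this with the formula
$$\psi(x)=\text{the average of }\varphi\text{ over }B\big(x,\operatorname{dist}(x,\text{good set})\big).$$
The table shows what replaces each ingredient of the original proof.

| Used in [11] | Used here |
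|---|---|
| Kohn's Poincaré inequality, weak $L^1$ and strong $L^p$ bounds for maximal singular integrals, Lusin approximation in BD [10], Kirszbraun's theorem, traces | The formula above and the divergence theorem |
| Compactness of the truncations and Morrey's semicontinuity theorem | One use of the definition of quasiconvexity |
| Chacon's biting lemma | A geometric series |
| Approximate differentiability of BD functions [3] and rescaling | Multiplying $u_h-u$ by a cutoff |
| The Scorza-Dragoni theorem | Density points |

Several ideas are borrowed. Truncating where a maximal function is large is the method of [1]. Truncations for symmetric gradients based on Whitney coverings are known; see Breit and Cianchi [5]. Averaging with a variable radius is a classical smoothing device (see Schoen and Uhlenbeck [16]), and iterated local averaging was used for truncation by Müller [15] and Gallenmüller [13]. I have not found the one-step construction of Lemma 1 in the literature. Summation over truncation levels is familiar from Diening, Málek and Steinhauer [9], and differentiating the limit energy measure is the method of Fonseca and Müller [12]. No result of these papers is used below.

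### Tools

Besides calculus, basic integration theory and the a.e. differentiability of Lipschitz functions, we use three textbook facts.

* **Covering.** A finite family of balls has a disjoint subfamily whose concentric triples cover the union of the family.
* **Compactness.** A sequence of positive measures $\alpha_h$ on $\Omega$ with bounded masses has a subsequence converging weakly* to some $\alpha$. Along it, $\alpha(\Omega)\le\liminf_h\alpha_h(\Omega)$.
* **Lebesgue differentiation.** For a Radon measure $\alpha$, the limit $\alpha'(x)=\lim_{r\to0}\alpha(B(x,r))/|B(x,r)|$ exists a.e. and is the density of the absolutely continuous part of $\alpha$. In particular, a measurable set has density one at almost all of its points. If $\alpha$ is a finite, possibly matrix-valued, measure on $\mathbb R^n$ and $\rho_\varepsilon$ are standard mollifiers, then $\rho_\varepsilon*\alpha\to\alpha'$ a.e.

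## 2. Truncation by averaging

Throughout, $c=2(3+\sqrt n)$.

**Lemma 1.** Let $\varphi\in C_c^\infty(\mathbb R^n;\mathbb R^n)$ satisfy $|E\varphi|\le\lambda+s$, where $\lambda>0$ and $0\le s\in L^1(\mathbb R^n)$. Then there are a bounded open set $U$ and a compactly supported Lipschitz field $\psi$ such that
$$|U|\le\frac{3^n}{\lambda}\int s\,dx,\qquad |E\psi|\le c\lambda\ \text{ a.e.},\qquad E\psi=E\varphi\ \text{ a.e. outside }U .$$

*Proof.* Call an open ball $B$ *bad* if $\int_B|E\varphi|>2\lambda|B|$, and let $U$ be the union of all bad balls. A bad ball meets the support of $\varphi$ and satisfies $\lambda|B|<\int_Bs$. Hence $U$ is bounded. Every compact subset of $U$ is covered by the triples of finitely many disjoint bad balls, so its measure is at most $3^n\lambda^{-1}\int s$. This proves the bound on $|U|$.

Let $\langle\,\cdot\,\rangle$ denote the average over $y$ in the unit ball, and set
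$$d(x)=\operatorname{dist}(x,\mathbb R^n\setminus U),\qquad \Phi(x,t)=\langle\varphi(x+ty)\rangle,\qquad \psi(x)=\Phi(x,d(x)).$$
The function $\Phi$ is smooth with bounded derivatives and $d$ is $1$-Lipschitz, so $\psi$ is Lipschitz. It equals $\varphi$ outside $U$, so it has compact support.

If $t>d(x)$, the ball $B(x,t)$ is not contained in $U$ and therefore is not bad. Letting $t\downarrow d(x)$ gives
$$\big\langle|E\varphi(x+d(x)y)|\big\rangle\le2\lambda\qquad\text{for every }x. \tag{3}$$

Next we show that $\partial_t\Phi$ depends only on $E\varphi$. In the following formulas, all derivatives of $\varphi$ are evaluated at $x+ty$. The field $X(y)=y_ke_i-y_ie_k$ is divergence free and tangent to the unit sphere. For $t>0$, the divergence theorem applied to $y\mapsto\varphi_k(x+ty)X(y)$ therefore gives
$$\langle y_k\,\partial_i\varphi_k\rangle=\langle y_i\,\partial_k\varphi_k\rangle .$$
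Since $\partial_t\Phi_i=\sum_k\langle y_k\,\partial_k\varphi_i\rangle$ and $\partial_k\varphi_i=2(E\varphi)_{ik}-\partial_i\varphi_k$, we obtain
$$\partial_t\Phi=\big\langle\,2(E\varphi)\,y-(\operatorname{tr}E\varphi)\,y\,\big\rangle,
\qquad\text{so}\qquad
|\partial_t\Phi|\le(2+\sqrt n)\,\langle|E\varphi|\rangle . \tag{4}$$
By continuity this also holds for $t=0$.

At every point where $d$ is differentiable, the chain rule gives
$$E\psi(x)=\big\langle E\varphi(x+d(x)y)\big\rangle+\partial_t\Phi(x,d(x))\odot\nabla d(x).$$
By (3), (4) and $|\nabla d|\le1$, we get $|E\psi(x)|\le c\lambda$. If moreover $x\notin U$, then $d$ attains its minimum value $0$ at $x$. Thus $\nabla d(x)=0$ and $E\psi(x)=E\varphi(x)$. ∎

The lemma lets us test quasiconvexity with BD fields, at the price of an explicit error.

**Lemma 2.** Let $g:\mathbb S\to[0,\infty)$ be continuous and symmetric quasiconvex. For $\lambda>0$ put
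$$K_\lambda=\{\xi\in\mathbb S:|\xi|\le c\lambda\},\qquad g_\lambda=g\,\mathbf 1_{K_\lambda},\qquad m_\lambda=\max_{K_\lambda}g .$$
Let $v\in BD(\mathbb R^n)$ have compact support in an open ball $B$, and suppose that $|Ev|\le\lambda\mathcal L^n+\sigma$ for a finite positive measure $\sigma$. Then
$$g(0)\,|B|\le\int_Bg_\lambda(\mathcal Ev)\,dx+\frac{3^nm_\lambda}{\lambda}\,\sigma(\mathbb R^n).$$

*Proof.* For small $\varepsilon$, the field $\varphi=\rho_\varepsilon*v$ is supported in $B$ and satisfies $|E\varphi|\le\lambda+\rho_\varepsilon*\sigma$. Take $U$ and $\psi$ from Lemma 1, with $s=\rho_\varepsilon*\sigma$. Then
$$g(E\psi)=g_\lambda(E\psi)\le g_\lambda(E\varphi)+m_\lambda\mathbf 1_U\qquad\text{a.e.}$$
Let $A$ be an open ball containing $B$ and the support of $\psi$. Quasiconvexity gives
$$g(0)\,|A|\le\int_Ag(E\psi)\,dx\le\int_Ag_\lambda(E\varphi)\,dx+m_\lambda|U| .$$
On $A\setminus B$ we have $g_\lambda(E\varphi)=g(0)$. Cancelling this part, we obtain
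$$g(0)\,|B|\le\int_Bg_\lambda(\rho_\varepsilon*Ev)\,dx+\frac{3^nm_\lambda}{\lambda}\,\sigma(\mathbb R^n).$$
As $\varepsilon\to0$, we have $\rho_\varepsilon*Ev\to\mathcal Ev$ a.e. The function $g_\lambda$ is upper semicontinuous, because $g\ge0$ is continuous and $K_\lambda$ is closed. Fatou's lemma, applied to $m_\lambda-g_\lambda(\rho_\varepsilon*Ev)\ge0$ on $B$, finishes the proof. ∎

## 3. Proof of the Theorem

We may assume that the right side of (2) is finite. After passing to a subsequence, it is a limit $L$, and
$$f(x,\mathcal Eu_h)\,\mathcal L^n\overset{*}{\rightharpoonup}\mu .$$
Since $\int_\Omega\mu'\,dx\le\mu(\Omega)\le L$, it suffices to prove
$$f(x_0,\mathcal Eu(x_0))\le\mu'(x_0)\qquad\text{for a.e. }x_0\in\Omega. \tag{5}$$
From now on $\lambda$ ranges over the countable set $\Lambda=\{1,2,4,8,\dots\}$.

### Step 1. The part of the strain above level $\lambda$

Define
$$\sigma_{h,\lambda}=\Big[\big(|\mathcal Eu_h|-\tfrac\lambda2\big)_++\big(|\mathcal Eu|-\tfrac\lambda2\big)_+\Big]\mathcal L^n+|E^su_h|+|E^su| ,$$
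so that
$$|E(u_h-u)|\le\lambda\mathcal L^n+\sigma_{h,\lambda}. \tag{6}$$
Because $p>1$, summing a geometric series gives
$$\sum_{\lambda\in\Lambda}\lambda^{p-1}\big(t-\tfrac\lambda2\big)_+\le t\sum_{\lambda\in\Lambda,\ \lambda<2t}\lambda^{p-1}\le C_p\,t^p\qquad(t\ge0).$$
In particular, for each $\lambda$ the measures $(|\mathcal Eu_h|-\lambda/2)_+\mathcal L^n$ have bounded masses. Along a diagonal subsequence they converge weakly* to a measure $\tau_\lambda$, for every $\lambda\in\Lambda$. The same inequality and Fatou's lemma for series give
$$\int_\Omega\sum_{\lambda\in\Lambda}\lambda^{p-1}\tau_\lambda'\,dx\le\sum_{\lambda\in\Lambda}\lambda^{p-1}\tau_\lambda(\Omega)\le C_p\sup_h\|\mathcal Eu_h\|_{L^p}^p<\infty .$$
Hence $\lambda^{p-1}\tau_\lambda'\to0$ a.e. as $\lambda\to\infty$.

As $h\to\infty$,
$$\sigma_{h,\lambda}\overset{*}{\rightharpoonup}\sigma_\lambda:=\tau_\lambda+\big(|\mathcal Eu|-\tfrac\lambda2\big)_+\mathcal L^n+\nu+|E^su| .$$
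The measures $\nu$ and $|E^su|$ are singular, so $\sigma_\lambda'=\tau_\lambda'+(|\mathcal Eu|-\lambda/2)_+$ a.e. At a fixed point, the last term vanishes for large $\lambda$. Therefore
$$\lim_{\lambda\to\infty}\lambda^{p-1}\sigma_\lambda'(x_0)=0\qquad\text{for a.e. }x_0. \tag{7}$$

### Step 2. Freezing $x$

Put $G(x,\xi)=f(x,\mathcal Eu(x)+\xi)$, which is again a Carathéodory function. Almost every $x_0$ has the following property: for all $\lambda\in\Lambda$ and $\delta>0$,
$$\Big\{x:\ \max_{\xi\in K_\lambda}|G(x,\xi)-G(x_0,\xi)|<\delta\Big\}\ \text{ has density one at }x_0. \tag{8}$$
Indeed, each separable space $C(K_\lambda)$ has a countable base of open balls. Their preimages under $x\mapsto G(x,\cdot)$ are measurable, since the norm can be computed on a countable dense subset of $K_\lambda$. Almost every $x_0$ is a density point of each of these countably many preimages that contains it. This gives (8).

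Fix $x_0$ such that (7) and (8) hold, $\mu'(x_0)$ and all $\sigma_\lambda'(x_0)$ exist and are finite, and $f(x_0,\cdot)$ is continuous, symmetric quasiconvex and satisfies (1). Almost every point qualifies.

Let $g=G(x_0,\cdot)$, fix $\lambda\in\Lambda$, and let $g_\lambda$ and $m_\lambda$ be as in Lemma 2. Set
$$\omega(x)=\max_{\xi\in K_\lambda}\big(g(\xi)-G(x,\xi)\big)_+ .$$
Since $G\ge0$, we have $0\le\omega\le m_\lambda$ and
$$g_\lambda(\xi)\le G(x,\xi)+\omega(x)\qquad\text{for a.e. }x\text{ and all }\xi\in\mathbb S. \tag{9}$$
By (8) and the boundedness of $\omega$, the average of $\omega$ over $B(x_0,r)$ tends to $0$ as $r\to0$.

### Step 3. Testing

Take $0<r<1$ with $B=B(x_0,r)\Subset\Omega$, and let $B^-=B(x_0,(1-r)r)$. Then $|B\setminus B^-|\le nr|B|$. Choose $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$ and $\eta=1$ on $B^-$, and let
$$v_h=\eta\,(u_h-u),$$
extended by zero. The product rule $Ev_h=\eta\,E(u_h-u)+(u_h-u)\odot\nabla\eta\,\mathcal L^n$ and (6) give
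$$|Ev_h|\le\lambda\mathcal L^n+\eta\,\sigma_{h,\lambda}+|\nabla\eta|\,|u_h-u|\,\mathcal L^n .$$
On $B^-$ we have $\mathcal Ev_h=\mathcal Eu_h-\mathcal Eu$, so (9) gives $g_\lambda(\mathcal Ev_h)\le f(x,\mathcal Eu_h)+\omega$ there. On $B\setminus B^-$ we use $g_\lambda\le m_\lambda$. Lemma 2 now yields
$$
\begin{aligned}
g(0)|B|\le{}&\int\eta\,f(x,\mathcal Eu_h)\,dx+\int_B\omega\,dx+nr\,m_\lambda|B|\\
&+\frac{3^nm_\lambda}{\lambda}\Big(\int\eta\,d\sigma_{h,\lambda}+\int|\nabla\eta|\,|u_h-u|\,dx\Big).
\end{aligned}\tag{10}
$$

We take three limits in turn. First let $h\to\infty$. The last integral tends to zero. Using $\eta\le\mathbf 1_B$ and dividing by $|B|$, we get
$$g(0)\le\frac{\mu(B)}{|B|}+\frac1{|B|}\int_B\omega\,dx+nr\,m_\lambda+\frac{3^nm_\lambda}{\lambda}\,\frac{\sigma_\lambda(B)}{|B|}.$$
Next let $r\to0$:
$$g(0)\le\mu'(x_0)+\frac{3^nm_\lambda}{\lambda}\,\sigma_\lambda'(x_0).$$
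Finally let $\lambda\to\infty$. By (1), $m_\lambda\le C(x_0)\lambda^p$ for all $\lambda\in\Lambda$, so the last term tends to zero by (7). Since $g(0)=f(x_0,\mathcal Eu(x_0))$, this proves (5) and the Theorem. ∎

## 4. Two remarks

**Dependence on $u$.** Let $f(x,z,\xi)\ge0$ be measurable in $x$ and continuous in $(z,\xi)$, and suppose that $(x,\xi)\mapsto f(x,u(x),\xi)$ satisfies the hypotheses of the Theorem. Then, for sequences as in the Theorem,
$$\int_\Omega f(x,u,\mathcal Eu)\,dx\le\liminf_{h\to\infty}\int_\Omega f(x,u_h,\mathcal Eu_h)\,dx .$$
To prove this, arrange also that $u_h\to u$ a.e. Let $\mu$ be the limit of $f(x,u_h,\mathcal Eu_h)\mathcal L^n$, and put $G(x,\xi)=f(x,u(x),\mathcal Eu(x)+\xi)$. Then (10) holds with $f(x,u_h,\mathcal Eu_h)$ in the first integral and with $\omega$ replaced by
$$\omega_h(x)=\max_{\xi\in K_\lambda}\big(g(\xi)-f(x,u_h(x),\mathcal Eu(x)+\xi)\big)_+ .$$
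Since $0\le\omega_h\le m_\lambda$ and $\omega_h\to\omega$ a.e., the limit $h\to\infty$ gives the same inequality as before.

**Full gradients.** The proof also works for $\mathbb R^N$-valued maps, with $D$, $BV$ and ordinary quasiconvexity in place of $E$, $BD$ and symmetric quasiconvexity. Formula (4) is then unnecessary, because $|\partial_t\Phi|\le\langle|D\varphi|\rangle$ is immediate. In particular, the argument reproves the Acerbi–Fusco theorem for nonnegative integrands and $1<p<\infty$.
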